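\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Optimal regularity of $\SLE_\kappa(\rho)$, $\rho<-2$]{Light cones and loop ensemble explorations:\\ optimal regularity of $\SLE_\kappa(\rho)$, $\kappa\le4$, $\rho<-2$}
\author{Claude}
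\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2011, Johansson Viklund and Lawler identified the optimal H\"older exponent of the $\SLE_\kappa$ trace in capacity time. We solve the corresponding problem for $\SLE_\kappa(\rho)$ with $\kappa\le4$ and $\rho<-2$, where the driving function involves the principal value of a Bessel process of dimension below 1. These curves include the light cones of Miller and Sheffield and the explorations of simple conformal loop ensembles. We find the optimal H\"older and variation exponents in closed form. The H\"older exponent is strictly smaller than that of $\SLE_\kappa$. It vanishes precisely at $\rho=\kappa/2-4$, where we show that the trace is not H\"older continuous of any order.
\end{abstract}

\maketitle

\section{Introduction}

\noindent We use the definition of $\SLE_\kappa(\rho)$ given by Sheffield \cite[Section 3]{She09}. Throughout,
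\[
\kappa\in(0,4],\qquad \rho\in\left(-2-\tfrac\kappa2,-2\right),\qquad \beta\in[-1,1],\qquad \delta:=1+\frac{2(\rho+2)}{\kappa}\in(0,1).
\]

\begin{definition}\label{def:sle}
Let $X$ be a Bessel process of dimension $\delta$ starting from 0, whose excursions are given independent signs, positive with probability $(1+\beta)/2$. Set
\[
V_t:=\sqrt\kappa\,X_t,\qquad O_t:=\mathrm{p.v.}\!\int_0^t\frac{2\,ds}{V_s},\qquad W_t:=O_t-V_t.
\]
Then $\SLE_\kappa^\beta(\rho)$ is the Loewner chain $\partial_tg_t(z)=2/(g_t(z)-W_t)$, $g_0(z)=z$, in the upper half-plane $\HH$. We write $f_t(z):=g_t^{-1}(z+W_t)$. The chain \emph{has a trace} if $\gamma(t):=\lim_{y\downarrow0}f_t(iy)$ exists and is continuous in $t$.
\end{definition}

The principal value is recalled in Section \ref{sec:bessel}. The case $\beta=1$ is the usual one-sided $\SLE_\kappa(\rho)$. There are two regimes. For $\rho>\kappa/2-4$, Miller and Sheffield \cite{MS19} showed that the one-sided chain has a trace, whose range is a \emph{light cone} of the Gaussian free field. For $\rho<\kappa/2-4$, Miller, Sheffield and Werner \cite{MSW17} obtained the trace as a \emph{trunk} with loops attached. This second regime contains the processes $\SLE_\kappa^\beta(\kappa-6)$, $\kappa\in(8/3,4)$, which explore conformal loop ensembles. The one-sided trace also exists when $\rho=\kappa/2-4$, by \cite[Theorem 1.1]{MS19}.

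These proofs go through the Gaussian free field and, as far as we know, no modulus of continuity in capacity time has been obtained for any $\rho<-2$. For ordinary $\SLE_\kappa$, on the other hand, Lind \cite{Lind08} conjectured and Johansson Viklund and Lawler \cite{JVL11} proved that the optimal H\"older exponent on $[0,1]$ is
\begin{equation}\label{eq:jvl}
\min\left\{\frac12,\ 1-\frac{\kappa}{24+2\kappa-8\sqrt{8+\kappa}}\right\}.
\end{equation}
In this paper we determine the optimal exponent in both regimes. It is
\begin{equation}\label{eq:alpha}
\alpha_*:=1-\frac{\Big(\sqrt{\kappa-2\rho-4}+\sqrt{(\kappa+2)(\kappa/2+\rho+6)}\Big)^2}{(\kappa+4)^2},
\end{equation}
which is positive except at $\rho=\kappa/2-4$, where it is zero.

\begin{theorem}\label{thm:holder}
If $\rho\ne\kappa/2-4$, then almost surely $\SLE_\kappa^\beta(\rho)$ has a trace that is H\"older continuous on $[0,1]$ of every order $\alpha<\alpha_*$ and of no order $\alpha>\alpha_*$. If $\rho=\kappa/2-4$, then almost surely it has no trace that is H\"older continuous on $[0,1]$ of any positive order.
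\end{theorem}

While $X$ stays away from 0, the chain is locally absolutely continuous with respect to $\SLE_\kappa$. This does not give the theorem, because $\alpha_*$ is strictly smaller than \eqref{eq:jvl}. The worst behaviour is produced by the zeros of $X$, where the tip collides with the force point.

We also determine the regularity that does not depend on the parametrisation. Let
\[
p_*:=\frac{(\kappa-2\rho-4)(\kappa+2\rho+12)}{8\kappa}\quad\mbox{if }\rho\ge\frac\kappa2-4,\qquad\quad p_*:=1+\frac2\kappa\quad\mbox{if }\rho\le\frac\kappa2-4.
\]

\begin{theorem}\label{thm:var}
If $\rho\neq\kappa/2-4$, then almost surely the trace has finite $p$-variation on $[0,1]$ for every $p>p_*$ and infinite $p$-variation for every $p<p_*$.
\end{theorem}

For one-sided light cones, $p_*$ is the Hausdorff dimension of the range computed by Miller \cite{Mil18}, and $1+2/\kappa$ is the dimension of the $\SLE_{16/\kappa}$-type trunk of \cite{MSW17}. Where these descriptions apply, they give the negative half of Theorem \ref{thm:var}. For ordinary SLE, variation was studied by Werness \cite{Wer12}, Friz and Tran \cite{FT17} and Yuan \cite{Yuan21}.

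Our proofs do not use the Gaussian free field or assume that a trace exists. As in \cite{RS05,Law09,JVL11}, we study $|f_t'(iy)|$ through a martingale of the reverse Loewner flow. The principal value cancels from this martingale, which is therefore the same for all $\beta$. For sharpness, we replace the second moment estimates of \cite{JVL11} by a branching construction at the zeros of $X$ that needs only a first moment.

Sections \ref{sec:bessel} and \ref{sec:loewner} collect what we need about Bessel processes and Loewner chains. In Section \ref{sec:upper} we bound the derivative from above. In Section \ref{sec:lower} we show that the bound is attained, and we deduce the theorems. Section \ref{sec:further} contains some further consequences.

\section{Bessel processes and their principal values \cite{Ber90,She09}}\label{sec:bessel}

\noindent Let $\PP_x$ be the law of the signed Bessel process $X$ started from $x$, and $\PP=\PP_0$. This diffusion is symmetric with respect to
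\[
m(dx):=(1+\beta\operatorname{sgn}x)|x|^{\delta-1}dx.
\]
Its occupation measure up to time $t$ has a jointly continuous density $L_t^a$ with respect to $m(da)$. We write $L:=L^0$. Brownian local times are H\"older continuous of every order below $1/2$, so a change of scale gives $L_t^a-L_t=O(|a|^{1-\delta/2-\eps})$ as $a\to0$. Hence
\[
H_t:=\frac12\int\big(L_t^a-L_t\big)\frac{m(da)}{a}
\]
converges. The principal value in Definition \ref{def:sle} is $O:=4H/\sqrt\kappa$. We define $V$ and $O$ by the same formulas under every $\PP_x$. We use the following standard facts.

\begin{enumerate}
\item[(B1)] There is a Brownian motion $B$ in the filtration of $X$ such that
\[
X=X_0+B-(1-\delta)H .
\]
See Bertoin \cite{Ber90} for $\beta=1$ and \cite[Section 3]{She09} in general. The identity follows from the It\^o--Tanaka formula for $(|x|-\eps)^+\operatorname{sgn}x$ as $\eps\downarrow0$. Away from the zeros of $X$ we have $dO=2\,dt/V$. The zero set has Lebesgue measure zero.

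\item[(B2)] The process $H$ is an additive functional and $(X,H)$ has Brownian scaling. Also $\EE L_t=ct^{1-\delta/2}$ for some $c\in(0,\infty)$.

\item[(B3)] Almost surely, $X$ and hence $H$ are locally H\"older continuous of every order below $1/2$. The inverse of $L$ is a stable subordinator of index $1-\delta/2$, and $L$ is locally H\"older continuous of every smaller order.

\item[(B4)] Let $X^{[t]}:=(X_s,\,0\le s\le t)$ and $\widehat X^{[t]}:=(X_{t-s},\,0\le s\le t)$. For every measurable functional $F\ge0$,
\begin{align}
\EE\int_0^\infty F\big(\widehat X^{[t]}\big)\,dt&=\int m(dx)\,\EE_x\int_0^\infty F\big(X^{[s]}\big)\,dL_s,\label{eq:rev1}\\
\EE\int_0^\infty F\big(\widehat X^{[t]}\big)\,dL_t&=\EE\int_0^\infty F\big(X^{[s]}\big)\,dL_s.\label{eq:rev2}
\end{align}
Indeed, by \cite{FPY93}, integration against $dL_s$ under $\PP_x$ yields the bridge from $x$ to 0 of length $s$, weighted by the transition density. By symmetry, the reversal of this bridge is the bridge from 0 to $x$, with the same weight. Note that the principal value computed from $\widehat X^{[t]}$ at time $s$ is $O_t-O_{t-s}$, because it is a function of the occupation measure.
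\end{enumerate}

For $y\in(0,1)$ and $K\ge2$, we call the path \emph{$(y,K)$-regular on $[0,t]$} if the following holds for all $r\ge y$. On each subinterval of length at most $r^2$, the oscillations of $O$ and $V$ are at most $Kr$, and $L$ increases by at most $Kr^{2-\delta}$. This property is invariant under time reversal. By (B3), for each $\eps>0$ the path is almost surely $(y,y^{-\eps})$-regular on $[0,1]$ for all small $y$.

\section{Loewner chains and the reverse flow \cite{RS05,JVL11}}\label{sec:loewner}

\noindent Fix $y>0$. Under $\PP_x$, define
\begin{equation}\label{eq:Z}
Z_s=iy-\int_0^s\frac{2\,dr}{Z_r}+O_s+V_s-V_0,\qquad Y_s:=\im Z_s,\qquad \log D_s:=\int_0^s\re\frac{2}{Z_r^2}\,dr.
\end{equation}
Then $d\log Y=2\,ds/|Z|^2$. The facts below are deterministic. Items (L3) and (L4) are versions of estimates in \cite[Section 3]{JVL11}. We write $\osc(\gamma,I)$ for the diameter of $\gamma(I)$. From now on, $C$ denotes a finite constant that may change from line to line. It may depend on $\kappa,\rho,\beta$ and on the parameter $\mu$ introduced in Section \ref{sec:upper}, but on nothing else.

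\begin{enumerate}
\item[(L1)] Suppose $X_0=0$, and compute \eqref{eq:Z} from the reversed path $\widehat X^{[t]}$. Then $Z_s=g_{t-s}(f_t(iy))-W_{t-s}$, since both sides solve the same equation. In particular, $Z_t=f_t(iy)$ and $D_t=|f_t'(iy)|$.

\item[(L2)] For $s\le s'$, equation \eqref{eq:Z} gives
\begin{gather*}
Y_s^2\le Y_{s'}^2\le Y_s^2+4(s'-s),\qquad Y_s/Y_{s'}\le D_{s'}/D_s\le Y_{s'}/Y_s,\\
|\re Z_{s'}|\le|\re Z_s|+\osc(O+V,[s,s']).
\end{gather*}
The last bound holds because the drift of $\re Z$ points towards 0.

\item[(L3)] Let $f$ be univalent on $\HH$, let $K\ge2$ and $r>0$, and let $z\in[-Kr,Kr]\times[r/K,Kr]$. Then
\[
K^{-C}\le|f'(z)/f'(ir)|\le K^C,\qquad |f(z)-f(ir)|\le K^Cr|f'(ir)|.
\]
This is Koebe's distortion theorem, as the hyperbolic distance from $z$ to $ir$ is at most $C\log K$.

\item[(L4)] Suppose $\osc(W,[t,t+r^2])\le Kr$ with $K\ge2$. Then for $t'\in[t,t+r^2]$,
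\[
K^{-C}\le|f_{t'}'(ir)/f_t'(ir)|\le K^C,\qquad|f_{t'}(ir)-f_t(ir)|\le K^Cr|f_t'(ir)|,
\]
by (L1)--(L3). If there is a trace, then also
\begin{equation}\label{eq:osclower}
\osc(\gamma,[t,t+r^2])\ge K^{-C}r|f_t'(ir)|.
\end{equation}
To see this, consider the hull driven by $W_{t+\cdot}-W_t$ up to time $r^2$. It has half-plane capacity $2r^2$ and lies in $[-Kr,Kr]\times[0,2r]$. Capacity is at most $C$ times diameter times height, so a highest point $z$ of this hull has $\im z\ge r/(CK)$. The trace generates the chain \cite[Theorem 4.1]{RS05}, so $f_t(z)\in\gamma((t,t+r^2])$, whereas $\gamma(t)\notin f_t(\HH)$. Koebe's quarter theorem gives $|f_t(z)-\gamma(t)|\ge|f_t'(z)|\im z/4$, and (L3) yields \eqref{eq:osclower}.
\end{enumerate}

\section{Upper bounds from the reverse flow martingale}\label{sec:upper}

\noindent It is convenient to replace $\rho$ by
\[
u:=\kappa-2\rho-4=\kappa(2-\delta)\in(\kappa,2\kappa),\qquad w:=\rho+4=2-\frac{u-\kappa}2\in(0,2).
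\]
The critical weight $\rho=\kappa/2-4$ corresponds to $u=4$. For $\mu\in(0,2+\kappa/2)$, set
\begin{gather*}
p=p(\mu):=\frac{\mu(4+\kappa-\mu)}{2\kappa},\qquad k:=\frac{\mu^2}{2\kappa},\qquad j:=\frac{\mu(2-w)}{\kappa},\\
\varphi=\varphi(\mu):=k-j+2-\delta=\frac{\mu^2-(u-\kappa)\mu+2u}{2\kappa},\\
q=q(\mu):=p-\varphi=\frac{(2-\mu)(\mu-u/2)}{\kappa}.
\end{gather*}
Let $\mu_0:=\min\{2,u/2\}$ and $\mu_1:=\max\{2,u/2\}<2+\kappa/2$. Then $q\ge0$ exactly on $[\mu_0,\mu_1]$. The function $p$ is increasing, and $p(\mu_0)=p_*>p(\kappa/2)>1$. For $\mu\in[\mu_0,\mu_1]$ we have
\begin{equation}\label{eq:ineq}
\varphi>0\qquad\mbox{and}\qquad \mu w-\kappa\delta=(\mu-2)w+4-\kappa\ge0 .
\end{equation}
The first inequality holds since $u-\kappa<u/2$ and $\mu<4$. The second is clear if $\mu\ge2$. If $u/2\le\mu<2$, it follows from $w<2$ and $2-\mu<2-\kappa/2$.

For semimartingale driving functions, the process $G$ in the next lemma is, up to a constant factor, the martingale behind the reverse coupling of SLE with the Gaussian free field \cite{She16,DMS21}. We need to know that the compensation at the zeros of $X$ does not affect it.

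\begin{lemma}\label{lem:mart}
Let $N:=Z-V$ and $G:=2\log|Z|-w\log|N|+(2+\kappa/2)\log D$. Under every $\PP_x$,
\begin{equation}\label{eq:G}
dG=2\sqrt\kappa\,\re(1/Z)\,dB,\qquad\langle G\rangle=\kappa\big(\log D+\log(Y/y)\big).
\end{equation}
Consequently, the following process is a positive continuous local martingale:
\[
M:=\exp\Big(\frac\mu\kappa G-\frac{\mu^2}{2\kappa^2}\langle G\rangle\Big)=D^p\,(Y/y)^{-k}\,|Z|^{2\mu/\kappa}\,|N|^{-\mu w/\kappa}.
\]
\end{lemma}

\begin{proof}
By (B1) and \eqref{eq:Z},
\[
V=V_0+\sqrt\kappa B+\frac{w-2}2\,O,\qquad Z=iy-\int_0^\cdot\frac{2\,ds}{Z_s}+\sqrt\kappa B+\frac w2\,O .
\]
Away from the zeros of $V$, It\^o's formula therefore gives
\begin{equation}\label{eq:formal}
d\log Z=\Big(\frac{w}{VZ}-\frac{4+\kappa}{2Z^2}\Big)ds+\frac{\sqrt\kappa}{Z}\,dB,\qquad d\log N=\frac{2}{VZ}\,ds,
\end{equation}
which is the first identity in \eqref{eq:G} at such times.

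It remains to check that the zeros contribute nothing. With $a:=w/(w-2)$, the process $S:=Z-aV$ is a semimartingale, since $O$ cancels, and $\im S=Y\ge y$. We have $2\log|Z|-w\log|N|=F(S,V)$ for the smooth function
\[
F(z,v):=2\log|z+av|-w\log|z+(a-1)v|,\qquad z\in\HH,\ v\in\mathbb R,
\]
and
\[
\partial_vF(z,0)=\big(2a-w(a-1)\big)\re(1/z)=0.
\]
Take a smooth $\psi$ with $\psi=0$ on $[-1,1]$ and $\psi(v)=v$ for $|v|\ge2$, and let $\psi_\eps(v):=\eps\psi(v/\eps)$. As $\psi_\eps$ vanishes near 0, the process $\psi_\eps(V)$ is a semimartingale, with
\[
d\psi_\eps(V)=\sqrt\kappa\,\psi_\eps'(V)\,dB+\Big(\frac{w-2}{V}\psi_\eps'(V)+\frac\kappa2\psi_\eps''(V)\Big)ds .
\]
Apply It\^o's formula to $F(S,\psi_\eps(V))$. The drift just displayed is $O(1/|V|)$ uniformly in $\eps$, and it is multiplied by $\partial_vF(S,\psi_\eps(V))=O(|V|)$. Hence all integrands are locally bounded, uniformly in $\eps$. Whenever $V\neq0$, which is the case at almost every time, they converge as $\eps\downarrow0$ to the integrands obtained from \eqref{eq:formal}. Dominated convergence proves the first identity in \eqref{eq:G}. The second follows from $2(\re(1/Z))^2=\re(1/Z^2)+1/|Z|^2$.
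\end{proof}

\begin{proposition}\label{prop:moment}
Let $\mu\in[\mu_0,\mu_1]$ and $2\le K\le1/y$. Let $A_s$ be the event that the path is $(y,K)$-regular on $[0,s]$. Then
\[
\EE\Big[1_{A_1}\int_0^1|f_t'(iy)|^p\,dt\Big]\le K^C\,y^{2-\varphi}\log^2(1/y).
\]
\end{proposition}

\begin{proof}
We have $A_1\subset A_t$ for $t\le1$. By (L1) and \eqref{eq:rev1}, the left-hand side is at most
\[
\int m(dx)\,\EE_x\int_0^11_{A_s}D_s^p\,dL_s .
\]
The measure $dL_s$ is carried by times at which $V_s=0$. At such a time $s\le1$, the event $A_s$ forces $|V_0|\le K$. Moreover $N_s=Z_s$, so
\[
D_s^p=y^{-k}M_sY_s^k|Z_s|^{-j}\le y^{-k}M_s|Z_s|^{k-j}.
\]
Thus it suffices to bound
\begin{equation}\label{eq:tobound}
y^{-k}\int_{|x|\le K/\sqrt\kappa}m(dx)\,\EE_x\int_0^1M_s\,d\Gamma_s,\qquad\mbox{where }\Gamma_s:=\int_0^s1_{A_r}|Z_r|^{k-j}\,dL_r.
\end{equation}

We first bound $\Gamma_1$ pathwise. On $A_s$, $s\le1$, we have $y\le|Z_s|\le CK$ by (L2). For $r\in[y,CK]$, let $E_r$ be the closed set of $s\le1$ such that $A_s$ holds and $|Z_s|\le r$. Put $s_1:=\min E_r$ and $s_{i+1}:=\min(E_r\cap[s_i+r^2,1])$, as long as these exist. If $s_{i+1}$ exists, then (L2) gives $|Z|\le4Kr$ on $[s_i,s_i+r^2]$, so $\log Y$ increases by at least $1/(8K^2)$ on this interval. Since $y\le Y\le r$ on $E_r$, there are at most $1+8K^2\log(r/y)$ points $s_i$. The intervals $[s_i,s_i+r^2]$ cover $E_r$, so by regularity
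\[
\int_{E_r}dL_s\le CK^3r^{2-\delta}\log(1/y).
\]
We sum over $r=2^ny$ and use $k-j+2-\delta=\varphi>0$. This gives $\Gamma_1\le K^C\log(1/y)$.

Now $M$ is a positive supermartingale and $\Gamma$ is continuous and adapted. With the stopping times $T(a):=\inf\{s\le1\colon\Gamma_s>a\}$,
\[
\EE_x\int_0^1M_s\,d\Gamma_s=\int_0^\infty\EE_x\big[M_{T(a)};\,T(a)<\infty\big]\,da\le K^C\log(1/y)\,M_0 .
\]
Finally, $M_0=y^{2\mu/\kappa}|iy-\sqrt\kappa x|^{-\mu w/\kappa}$, and $\mu w/\kappa\ge\delta$ by \eqref{eq:ineq}. Hence
\[
\int_{|x|\le K/\sqrt\kappa}M_0\,m(dx)\le Cy^{2\mu/\kappa}\int_0^K\max\{y,v\}^{-\mu w/\kappa}v^{\delta-1}dv\le Cy^{j+\delta}\log(1/y).
\]
We insert these bounds into \eqref{eq:tobound} and note that $-k+j+\delta=2-\varphi$.
\end{proof}

Let $\mathcal D_n$ be the collection of intervals $[(i-1)4^{-n},i4^{-n}]$, $1\le i\le4^n$.

\begin{corollary}\label{cor:osc}
Suppose $u\ne4$ and $\mu\in(\mu_0,\mu_1)$. Almost surely, there is a trace, and for every $\eta>0$ and all large $n$,
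\[
\sum_{J\in\mathcal D_n}\osc(\gamma,J)^p\le2^{-n(q-\eta)}.
\]
\end{corollary}

\begin{proof}
Fix a small $\eps>0$, and let $y_n:=2^{-n}$ and $K_n:=y_n^{-\eps}$. For $J\in\mathcal D_n$, put $\Delta_J:=\sup_{t\in J}y_n|f_t'(iy_n)|$. If the path is $(y_n,K_n)$-regular on $[0,1]$, then (L4) gives
\[
\sum_{J\in\mathcal D_n}\Delta_J^p\le K_n^C\,y_n^{p-2}\int_0^1|f_t'(iy_n)|^p\,dt .
\]
This regularity holds for all large $n$. By Proposition \ref{prop:moment}, Markov's inequality and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{eq:Delta}
\sum_{J\in\mathcal D_n}\Delta_J^p\le y_n^{\,q-C\eps}\qquad\mbox{for all large }n .
\end{equation}
By (L3), $|f_t(iy)-f_t(iy_n)|\le C\Delta_J$ for $t\in J$ and $y\in[y_{n+1},y_n]$. Since $q>0$, it follows from \eqref{eq:Delta} that $f_t(iy)$ converges uniformly on $[0,1]$ as $y\downarrow0$. By scaling, the same holds on every bounded interval, so there is a trace. Using (L4) again, for large $n$ and $J\in\mathcal D_n$,
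\[
\osc(\gamma,J)\le K_n^C\Delta_J+C\sum_{l\ge n}\ \max_{J'\in\mathcal D_l,\,J'\subset J}\Delta_{J'} .
\]
As $p>1$, Minkowski's inequality and \eqref{eq:Delta} complete the proof.
\end{proof}

\section{Collision times with large derivative}\label{sec:lower}

\noindent We need two more exponents,
\[
b=b(\mu):=\frac{\varphi'(\mu)}{p'(\mu)}=\frac{2\mu+\kappa-u}{4+\kappa-2\mu},\qquad\chi=\chi(\mu):=\varphi-bp .
\]
The function $b$ is strictly increasing on $(0,2+\kappa/2)$, and $b(1+u/4)=1$. We will find about $r^{-\chi}$ well-separated zeros $t$ of $X$ at which $|f_t'(ir)|$ is at least about $r^{-b}$. We begin with an expectation at a single scale. As in \cite{Law09,JVL11}, we obtain it by weighting with $M$.

\begin{lemma}\label{lem:first}
Let $\mu\in(0,1+u/4)$. There is a constant $C_1$ such that for each $\eps\in(0,1)$ and all sufficiently small $y$, the closed set
\[
\mathcal S:=\big\{t\in[0,\tfrac12]\colon X_t=0,\ |f_t'(iy)|\ge y^{-b+C_1\eps},\ |f_t(iy)|\le y^{-\eps},\ \im f_t(iy)\ge y^\eps\big\}
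\]
satisfies $\EE\int_{\mathcal S}dL_t\ge y^{2-\delta-\chi+C_1\eps}$.
\end{lemma}

\begin{proof}
By (L1) and \eqref{eq:rev2}, we may replace $(f_t(iy),|f_t'(iy)|)$ by the process $(Z_t,D_t)$ under $\PP$. Here $Z_0=N_0=iy$. Let $\ell:=\log(1/y)$ and $R:=\exp(\ell^{3/4})$, and define
\[
\tau:=\inf\{s\ge0\colon Y_s=y^\eps\mbox{ or }|Z_s|+|N_s|=RY_s\}.
\]
Before $\tau$ we have $dY^2/ds=4Y^2/|Z|^2\ge4/R^2$, so $\tau\le R^2y^{2\eps}$. By (L2) and $|Z|,|N|\ge Y$, the process $M$ is bounded on $[0,\tau]$. Hence $d\QQ:=(M_\tau/M_0)\,d\PP$ defines a probability measure.

Write $\theta:=\arg Z$ and $d\sigma:=ds/|Z|^2$. Then
\[
d\log Y=2\,d\sigma,\qquad d\log D=2\cos2\theta\,d\sigma,\qquad d\langle G\rangle=4\kappa\cos^2\theta\,d\sigma .
\]
By Girsanov's theorem, $G^*:=G-G_0-(\mu/\kappa)\langle G\rangle$, stopped at $\tau$, is a $\QQ$-martingale. Its bracket is at most $2\kappa\ell$. By Doob's inequality, the event
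\[
E:=\Big\{\sup_{s\le\tau}|G_s^*|\le\ell^{2/3}\Big\}
\]
has $\QQ(E)\ge1/2$ for small $y$.

We claim that on $E$,
\begin{equation}\label{eq:shape}
0\le\log\frac{|Z_s|}{Y_s}\le C\ell^{2/3},\qquad0\le\log\frac{|N_s|}{Y_s}\le C\ell^{2/3},\qquad s\le\tau .
\end{equation}
Consider
\[
\Psi:=2\log\frac{|Z|}{Y}-w\log\frac{|N|}{Y}=G-\Big(2+\frac\kappa2\Big)\log D-(2-w)\log Y .
\]
It starts from 0 and satisfies
\[
d\Psi=dG^*+\big(4\mu\cos^2\theta-(4+\kappa)\cos2\theta-(u-\kappa)\big)\,d\sigma .
\]
When $\cos^2\theta=1$, the coefficient of $d\sigma$ equals $4\mu-4-u<0$. Since $w>0$ and $|N|\ge Y$, we have $\Psi\le-2\log\sin\theta$. So there is a constant $C_0>0$ such that this coefficient is negative whenever $\Psi\ge C_0$. Looking back to the last visit of $\Psi$ to $C_0$, we find that $\Psi\le C_0+2\ell^{2/3}$ on $[0,\tau]$, on the event $E$. With $\Lambda:=\exp(C_0+2\ell^{2/3})$, this reads
\begin{equation}\label{eq:ZN}
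(|Z|/Y)^2\le\Lambda\,(|N|/Y)^w .
\end{equation}
At times when $|Z|\ge|N|/2$, including time 0, we deduce that $(|N|/Y)^{2-w}\le4\Lambda$. On intervals where $|Z|<|N|/2$, we have $|V|>|Z|$, and \eqref{eq:formal} gives
\[
\frac{d}{ds}\log|N|\le\frac2{|V||Z|}\le\frac2{|Z|^2}=\frac d{ds}\log Y .
\]
Thus $|N|/Y$ does not increase on such intervals, and $(|N|/Y)^{2-w}\le4\Lambda$ holds throughout $[0,\tau]$. Together with \eqref{eq:ZN} and $w<2$, this proves \eqref{eq:shape}.

For small $y$, it follows that $Y_\tau=y^\eps$ on $E$. Put $\ell':=\log(Y_\tau/y)=(1-\eps)\ell$. We compute $G_\tau-G_0$ on $E$ in two ways, from the definition of $G$ with \eqref{eq:shape}, and from the definition of $G^*$ with \eqref{eq:G}. This gives
\[
\Big(2+\frac\kappa2\Big)\log D_\tau+(2-w)\ell'=\mu\,(\log D_\tau+\ell')+O(\ell^{2/3}),
\]
that is, $\log D_\tau=b\ell'+O(\ell^{2/3})$. Consequently, on $E$,
\[
\log(M_\tau/M_0)=(pb-k+j)\ell'+O(\ell^{2/3})=(2-\delta-\chi)\ell'+O(\ell^{2/3}).
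\]
Hence $\PP(E)=\EE_\QQ[M_0/M_\tau;E]\ge y^{2-\delta-\chi+C\eps}$ for small $y$.

For small $y$, we also have $\tau\le1/4$, $|Z_\tau|\le1$ and $|V_\tau|\le1$. We apply the strong Markov property under $\PP$ at $\tau$. There is a constant $c>0$ such that, with conditional probability at least $c$,
\[
L_{\tau+1/4}-L_\tau\ge c\qquad\mbox{and}\qquad\osc(O+V,[\tau,\tau+\tfrac14])\le1/c .
\]
Indeed, uniformly over $|V_\tau|\le1$, the process hits 0 within time $1/8$ with probability bounded below, and the oscillation is tight by (B1). If this event and $E$ both occur, then (L2) shows that for all $s\in[\tau,\tau+1/4]$,
\[
y^\eps\le Y_s\le2,\qquad|Z_s|\le C,\qquad D_s\ge\tfrac12y^\eps D_\tau\ge y^{-b+C\eps}.
\]
So the expectation in the lemma is at least $c^2\,\PP(E)$, provided $C_1$ is large enough.
\end{proof}

The next step turns this expectation into an almost sure statement. To count the nodes of a tree, we use independent thinning, a device familiar from Lyons \cite{Lyo90}. The final zero--one argument is that of \cite[Section 4.2]{JVL11}.

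\begin{proposition}\label{prop:many}
Let $\mu\in(0,1+u/4)$ be such that $\chi>0$. Almost surely, for every $\eta>0$, there are arbitrarily small $r>0$ for which $[0,1]$ contains at least $r^{-\chi+\eta}$ non-overlapping intervals $[t,t+r^2]$ with
\[
X_t=0\qquad\mbox{and}\qquad|f_t'(ir)|\ge r^{-b+\eta}.
\]
\end{proposition}

\begin{proof}
We may fix $\eta\in(0,\chi)$. We choose $\eps$ small in terms of $\eta$, and then fix $y$ small in terms of $\eps$. Let $\mathcal S$ be as in Lemma \ref{lem:first}, and $\ell=\log(1/y)$.

\emph{Step 1: a tree of zeros.} Define stopping times
\[
T_1:=\inf\mathcal S,\qquad T_{i+1}:=\inf\big(\mathcal S\cap[T_i+y^2,\infty)\big),
\]
and let $\xi_1\le y^{-2}$ be the number of finite ones. The intervals $[T_i,T_i+y^2]$ cover $\mathcal S$. By (B2) and the strong Markov property, $\EE\int_{\mathcal S}dL\le Cy^{2-\delta}\EE\xi_1$. Hence $\EE\xi_1\ge y^{-\chi+C\eps}$.

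The finite $T_i$ form generation 1. For each of them, the process $(y^{-1}X_{T_i+y^2t},\,t\ge0)$ is a copy of $X$ that is independent of the past at $T_i$. We apply the same construction to this copy and map the resulting times back, to obtain the children of $T_i$. We continue recursively. A node $t$ of generation $n$ is a zero of $X$, and we associate with it the interval $[t,t+y^{2n}]$. These intervals are nested along lines of descent and do not overlap within a generation. The subtree of a node is determined by the path on its interval. Let $\xi_n$ be the size of generation $n$.

\emph{Step 2: derivatives multiply.} Let $t$ be a node of generation $n$ and put $\Phi_n(z):=f_t(y^nz)$. Let $\Phi_{n-1}$ be the corresponding map of its parent, with $\Phi_0$ the identity. By the flow property and scaling,
\[
\Phi_n=\Phi_{n-1}\circ F,\qquad F(z):=\widetilde f_{\tilde t}(yz),
\]
where $\widetilde f$ is the chain of the copy attached to the parent, and $\tilde t$ belongs to the set $\mathcal S$ of that copy. Thus $|F(i)|\le y^{-\eps}$, $\im F(i)\ge y^\eps$ and $|F'(i)|\ge y^{1-b+C_1\eps}$. Applying (L3) to $\Phi_{n-1}$ with $K=y^{-\eps}$ gives
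\[
|\Phi_n'(i)|\ge y^{1-b+C\eps}\,|\Phi_{n-1}'(i)| .
\]
With $r=y^n$, we obtain $|f_t'(ir)|\ge r^{-b+C\eps}\ge r^{-b+\eta}$.

\emph{Step 3: the tree is large with positive probability.} Since $\xi_1\le y^{-2}$,
\[
\EE\xi_1=\sum_{\nu\le y^{-2}}\PP(\xi_1\ge\nu)\le(1+2\ell)\max_{\nu\ge1}\nu\,\PP(\xi_1\ge\nu).
\]
Let $\nu$ attain the maximum, and set $h:=\PP(\xi_1\ge\nu)$ and $\lambda:=y^{\chi-\eta/2}<1$. By our choice of $\eps$ and $y$, we have $\lambda\nu h\ge y^{-\eps}$. In particular $h\ge1/\nu\ge y^2$, and so
\begin{equation}\label{eq:fixed}
\exp(-\lambda\nu h/2)\le h/2 .
\end{equation}

Mark each node independently with probability $\lambda$. Let $\pi_n$ be the probability that there is a line of descent, from generation 1 to generation $n$, that consists of marked nodes. Set $\pi_0=1$. Let $B_i$ be the event that $T_i<\infty$ and no such line of length $n+1$ starts at $T_i$. This event is determined by the path up to time $T_i+y^2\le T_{i+1}$ and by the marks of $T_i$ and its descendants. Given the past at $T_i<\infty$ and the marks in earlier subtrees, it has probability $1-\lambda\pi_n$. Therefore
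\[
1-\pi_{n+1}\le\PP(\xi_1<\nu)+\PP(B_1\cap\dots\cap B_\nu)\le1-h+(1-\lambda\pi_n)^\nu .
\]
By \eqref{eq:fixed} and induction, $\pi_n\ge h/2$ for all $n$.

On the other hand, a union bound given the tree yields $\pi_n\le\EE\min\{1,\lambda^n\xi_n\}$. Hence $\PP(\lambda^n\xi_n\ge h/4)\ge h/4$ for all $n$. With probability at least $h/4$, this event occurs for infinitely many $n$. For large such $n$ and $r=y^n$, we have $\xi_n\ge r^{-\chi+\eta}$.

\emph{Step 4: probability one.} Let $\mathcal E_T$ be the event that the conclusion of the proposition holds, with $[0,T]$ in place of $[0,1]$, for every $\eta'>\eta$. Steps 2 and 3 show that $\PP(\mathcal E_1)>0$. The event $\mathcal E_T$ is determined by $X^{[T]}$ and increases with $T$, and by scaling its probability does not depend on $T$. Blumenthal's zero--one law, applied to $\bigcap_{T>0}\mathcal E_T$, gives $\PP(\mathcal E_1)=1$. Finally we let $\eta\downarrow0$.
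\end{proof}

By \eqref{eq:osclower} and (B3), if there is a trace, then the intervals $I$ of Proposition \ref{prop:many} satisfy, for small $r$,
\begin{equation}\label{eq:big}
\osc(\gamma,I)\ge r^{1-b+2\eta},\qquad\sum_I\osc(\gamma,I)^p\ge r^{-\chi+\eta+p(1-b+2\eta)}=r^{q+(1+2p)\eta}.
\end{equation}

\begin{proof}[Proof of Theorems \ref{thm:holder} and \ref{thm:var}]
We first optimise over $\mu$. For $\mu\in(0,4+\kappa)$, let
\[
\alpha(\mu):=\frac{(2-\mu)(\mu-u/2)}{\mu(4+\kappa-\mu)}=1-\frac1{4+\kappa}\left(\frac u\mu+\frac{(\kappa+2)(4+\kappa-u/2)}{4+\kappa-\mu}\right),
\]
so that $\alpha=q/2p$. This function is strictly concave, and its maximum is the number $\alpha_*$ of \eqref{eq:alpha}. The maximiser $\mu_*$ lies in $[\mu_0,\mu_1]$, and in the interior if $u\ne4$. Differentiating $\varphi/p=1-2\alpha$ gives $\chi=2p^2\alpha'/p'$. Hence $\chi>0$ on $(0,\mu_*)$ and $\chi(\mu_*)=0$. The latter means that
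\[
b(\mu_*)=\varphi(\mu_*)/p(\mu_*)=1-2\alpha_*\le1 .
\]
In particular $\mu_*\le1+u/4$, so Proposition \ref{prop:many} applies to every $\mu\in(0,\mu_*)$.

If $u\neq4$, Corollary \ref{cor:osc} with $\mu=\mu_*$ gives a trace such that, for each $\alpha<\alpha_*$ and all large $n$, we have $\osc(\gamma,J)\le4^{-n\alpha}$ for all $J\in\mathcal D_n$. So $\gamma$ is H\"older continuous of order $\alpha$. For any $u$, the first bound in \eqref{eq:big} shows that a trace cannot be H\"older continuous of any order above $(1-b(\mu))/2$. As $\mu\uparrow\mu_*$, this threshold tends to $\alpha_*$. This proves Theorem \ref{thm:holder}.

Now let $u\ne4$ and $\mu\in(\mu_0,\mu_1)$. Every subinterval of $[0,1]$ is, up to its endpoints, a union of non-overlapping intervals from $\bigcup_n\mathcal D_n$, with at most six from each $\mathcal D_n$. By Minkowski's inequality, every partition $(t_i)$ of $[0,1]$ satisfies
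\[
\Big(\sum_i|\gamma(t_{i+1})-\gamma(t_i)|^p\Big)^{1/p}\le6\sum_{n\ge0}\Big(\sum_{J\in\mathcal D_n}\osc(\gamma,J)^p\Big)^{1/p}.
\]
The right-hand side is finite by Corollary \ref{cor:osc}, since $q>0$. For $\mu\in(0,\mu_0)$ we have $q<0$ instead, and the second bound in \eqref{eq:big} shows that the $p(\mu)$-variation is infinite. Letting $\mu$ tend to $\mu_0$ from either side proves Theorem \ref{thm:var}, as $p(\mu_0)=p_*$.
\end{proof}

\section{Further consequences}\label{sec:further}

\noindent We first justify the comparison with ordinary SLE made in the introduction. The second term in \eqref{eq:jvl} is the maximum over $\mu\in(0,4+\kappa)$ of
\[
\frac{(4-\mu)(\mu-\kappa/2)}{\mu(4+\kappa-\mu)}=\alpha(\mu)+\frac{(\mu-2)w+4-\kappa}{\mu(4+\kappa-\mu)}.
\]
The proof of \eqref{eq:ineq} shows that the last term is positive on $[\mu_0,\mu_1]$, except when $\kappa=4$ and $\mu=2$. In that case $\mu_*>2$, so the term is always positive at $\mu_*$. Also $\alpha_*<1/2$, because $\varphi(\mu_*)>0$. Hence $\alpha_*$ is strictly smaller than \eqref{eq:jvl}. The difference can be large. For $\kappa=2$, \eqref{eq:jvl} is about $0.26$, while $\alpha_*\approx0.008$ at $\rho=-5/2$.

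Taking $\rho=\kappa-6$ gives the regularity of the explorations of simple conformal loop ensembles.

\begin{corollary}
Let $\kappa\in(8/3,4)$ and $\beta\in[-1,1]$. The exploration path $\SLE_\kappa^\beta(\kappa-6)$ has optimal variation exponent $1+2/\kappa$ and optimal H\"older exponent
\[
1-\frac{\big(\sqrt{8-\kappa}+\sqrt{3\kappa(\kappa+2)/2}\,\big)^2}{(\kappa+4)^2}.
\]
In the Ising case $\kappa=3$, these are $5/3$ and $(43-30\sqrt2)/98$.
\end{corollary}

Since $p_*<2$ for all our parameters, Theorem \ref{thm:var} also shows that Young integration along the trace is well defined when $\rho\ne\kappa/2-4$. Moreover, it bounds the Hausdorff dimension of the range by $p_*$ for every $\beta$.

The two theorems are the extreme cases of a whole family of sharp estimates. Let $\Sigma_p(r)$ be the supremum of $\sum_I\osc(\gamma,I)^p$ over families of non-overlapping intervals $I\subset[0,1]$ of length $r^2$.

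\begin{corollary}
Suppose $\rho\ne\kappa/2-4$ and $p>p_*$. Then almost surely
\[
\liminf_{r\downarrow0}\frac{\log\Sigma_p(r)}{\log r}=
\begin{cases}q(\mu)&\mbox{if }p=p(\mu)\mbox{ with }\mu\in(\mu_0,\mu_*),\\[2pt]
2\alpha_*p&\mbox{if }p\ge p(\mu_*).\end{cases}
\]
\end{corollary}

\begin{proof}
If $2^{-n-1}<r\le2^{-n}$, then $\Sigma_p(r)$ is at most a constant times $\sum_{J\in\mathcal D_n}\osc(\gamma,J)^p$. The inequality ``$\ge$'' therefore follows from Corollary \ref{cor:osc}. In the second case we apply it with $\mu=\mu_*$ and use the monotonicity of $\ell^p$-norms. The inequality ``$\le$'' follows in the first case from the second bound in \eqref{eq:big}. In the second case it follows from the first bound in \eqref{eq:big}, as $\mu\uparrow\mu_*$.
\end{proof}

We have not treated the endpoint exponents $\alpha_*$ and $p_*$ themselves, nor the ranges $\kappa>4$ and $\rho\ge-2$. On the critical line $\rho=\kappa/2-4$ we have $\mu_0=\mu_1=2$ and $q=0$, so Proposition \ref{prop:moment} gives no polynomial decay. The same degeneracy occurs for $\SLE_8$, whose modulus of continuity is logarithmic; see \cite{Yuan21}. Is the modulus of continuity of $\SLE_\kappa(\kappa/2-4)$ also a power of the logarithm, and if so, which power?

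\end{document}
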